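# Nonlinear PDEs for joint gap probabilities: KP theory, completeness and initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler, Cafasso and van Moerbeke derived PDEs for the one-time Fredholm determinants of Airy- and Pearcey-like kernels from a finite list of Hirota equations. We extend their theorem to any number of times and any rational perturbation of the kernel. We also prove a converse: a polynomial PDE in the relevant operators holds for all joint gap probabilities if and only if it comes from the KP hierarchy. The conjecture of Adler, Delépine, van Moerbeke and Vanhaecke on the Pearcey process with inliers follows in full. These PDEs do not determine the gap probability from any finite part of its small-gap expansion. We find a further third-order PDE, the same for all the kernels, which determines it from the one- and two-point correlation functions.

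**Contents.** 1. Introduction. 2. KP theory and Airy-like integrals. 3. Extended kernels, tau functions and Virasoro. 4. PDEs for extended kernels. 5. Initial conditions. Appendix: the explicit equations.

## 1 Introduction

We ask which PDEs hold for the Fredholm determinants of the space-time kernels

$$
K(z,z')=\frac{1}{(2\pi i)^2}\int_{\Gamma^+}du\int_{\Gamma^-}dv\,\frac{e^{-V(u)+\tau' u^2/2+x'u}\,R(u)}{e^{-V(v)+\tau v^2/2+xv}\,R(v)}\,\frac1{u-v}-h(z,z'),\tag{1.1}
$$

and whether those PDEs determine them. Here $z=(x,\tau)$, $z'=(x',\tau')$, and

$$
V(u)=\frac{u^{p+1}}{p+1}-\sum_{j=3}^{p-1}t_ju^j,\qquad R(u)=\prod_{\ell=1}^M(u-w_\ell)^{n_\ell},\qquad h(z,z')=\mathbf 1_{\tau<\tau'}\frac{e^{-\frac{(x-x')^2}{2(\tau'-\tau)}}}{\sqrt{2\pi(\tau'-\tau)}},
$$

with $p\ge2$, $M\ge 0$ and $n_\ell\in\mathbb Z$. The contours are described below.

A *window* is a set $E=\bigcup_{i=1}^mE_i\times\{\tau_i\}$, where $\tau_1<\dots<\tau_m$ and each $E_i$ is a finite union of disjoint compact intervals. With $\rho_n(z_1,\dots,z_n)=\det(K(z_i,z_j))$, put

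$$
F(E)=\det(I-K\chi_E)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{E^n}\rho_n,\qquad Q=\log F .
$$

Statements about $Q$ are local and are made where $F\neq0$.

For $m=1$ and $M\le1$ these are the determinants studied by Adler, Cafasso and van Moerbeke [1]. Their Theorem 1.1 attaches a PDE for $Q$ to each member of a finite list of Hirota equations. They leave open the case of several times (their Question 1) and the choice of initial conditions (their Question 3).

Let $a$ run over all endpoints of $E$, and let $\tau(a)$ be the time to which $a$ belongs. We use the operators

$$
\partial=\sum_a\frac{\partial}{\partial a},\qquad \partial_\tau=\sum_i\frac{\partial}{\partial\tau_i},\qquad \mathcal G=\sum_a\tau(a)\frac{\partial}{\partial a}-\sum_\ell\frac{\partial}{\partial w_\ell},
$$

$$
\mathcal E=\sum_aa\frac{\partial}{\partial a}+2\sum_i\tau_i\frac{\partial}{\partial\tau_i}-\sum_\ell w_\ell\frac{\partial}{\partial w_\ell}.
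$$

The main examples come from non-intersecting Brownian motions. Near the edge of the region filled by the paths one finds the Airy process, which corresponds to $p=2$. The factor $R$ accounts for finitely many paths with different starting or ending points [2, 4]. Theorem 1.1 below gives, for any number of times and of such paths,

$$
\partial^4Q+6(\partial^2Q)^2+(2-4\mathcal E)\partial Q+3\mathcal G^2Q=0.\tag{1.2}
$$

If the paths split into two groups, one finds the Pearcey process near the cusp. Sending $n_\ell$ further paths to each of $M$ intermediate targets gives the Pearcey process with inliers. By [3, Theorem 1.3], the probability that it avoids $E$ is $F(E)$ with $p=3$. (The integration variables there are $-u,-v$, and $w_\ell$ is called $u_\ell$.) Conjecture 1.5 of [3] asserts that

$$
(\mathcal E-2)\partial^2Q+8\partial_\tau^3Q-4\mathcal G\,\partial\partial_\tau Q+4\{\partial\partial_\tau Q,\partial^2Q\}=0.\tag{1.3}
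$$

Here $\{f,g\}=(\partial f)g-f\,\partial g$, as in [6]; the definition printed in [1] has the opposite sign.

Three definitions are needed for the general statement.

**Contours.** The contours $\Gamma^+$ and $\Gamma^-$ are disjoint and avoid the $w_\ell$. Each is a finite union of oriented polygonal lines from $\infty$ to $\infty$. The unbounded edges of $\Gamma^\pm$ point in directions $\zeta$ with $\pm\operatorname{Re}\zeta^{p+1}>0$. The contours of [1, 3] have this form once their vertices are moved off the origin. We call the contours *nontrivial* if neither of the functions

$$
\varphi^\pm(x)=\int_{\Gamma^\pm}e^{\mp V(u)\pm xu}\,du
$$

vanishes identically. In the two examples these are the Airy and Pearcey functions.

**KP relations.** Let $P$ be a polynomial in variables indexed by the nonzero multi-indices $\alpha\in\mathbb N^{p+1}$. We call $P$ a *KP relation* if it vanishes at $(\partial_y^\alpha\log T(0))_\alpha$ for every formal KP tau function $T(y_1,y_2,\dots)$ with $T(0)\ne0$.

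Every Hirota equation whose even part involves only the first $p+1$ times gives a KP relation. This includes the list used in [1]: $\mathbb Y_3,\dots,\mathbb Y_{p+1}$, $\mathbb Y_{1,4},\dots,\mathbb Y_{1,p}$, and the combination of $\mathbb Y_{p+2}$ and $\mathbb Y_{1,p+1}$ that is free of the $(p+2)$-nd time.

**The derivatives $q_\alpha$.** Put $D_1=\partial$, $D_2=2\partial_\tau$ if $p\ge3$, and $D_j=\partial/\partial t_j$ for $3\le j<p$. Put also

$$
D_p=\mathcal G+\sum_{j=3}^{p-1}jt_jD_{j-1},\qquad D_{p+1}=\mathcal E+\sum_{j=3}^{p-1}jt_jD_j .
$$

Starting from $q_0=Q$, and writing $e_j$ for the unit multi-indices, define

$$
\begin{aligned}
q_{\alpha+e_j}&=D_jq_\alpha\qquad(j<p),\\
q_{\alpha+e_p}&=D_pq_\alpha+\sum_{j=2}^{p+1}j\alpha_j\,q_{\alpha-e_j+e_{j-1}},\\
q_{\alpha+e_{p+1}}&=\Big(D_{p+1}+\sum_{j=1}^{p+1}j\alpha_j\Big)q_\alpha .
\end{aligned}\tag{1.4}
$$

The order of the steps is immaterial (Corollary 3.3). By (1.4), the $q_\alpha$ and the iterated derivatives $D_{j_1}\cdots D_{j_r}Q$ are universal linear combinations of each other.

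**Theorem 1.1.** *Let $p\ge2$, and let $R$ be any rational function as above.*

*(a) Every KP relation $P$ gives a PDE $P((q_\alpha))=0$, valid for any number of times.*

*(b) Conversely, fix $t$, $w$ and nontrivial contours. If a polynomial $P$ vanishes at $(q_\alpha)_{\alpha\neq0}$ for all $m$ and all windows, then $P$ is a KP relation.*

*The first equations are as follows.*

**Case 1 ($p=2$).** *The $\mathbb Y_3$-equation is (1.2).*

**Case 2 ($p\ge3$).** *The $\mathbb Y_3$- and $\mathbb Y_4$-equations are*

$$
\partial^4Q+6(\partial^2Q)^2+12\partial_\tau^2Q-4\partial D_3Q=0,\tag{1.5}
$$

$$
2\partial_\tau\partial^3Q+12(\partial^2Q)(\partial\partial_\tau Q)+4\partial_\tau D_3Q-3\partial D_4Q=0.\tag{1.6}
$$

**Corollary 1.2.** *For $p=3$, equation (1.3) holds for all $m$, $M$ and $n_\ell$. Thus Conjecture 1.5 of [3] is true.*

For $m=1$, $M\le 1$ and $\tau=2t_2$, the operators above are combinations of those used in [1]. For $p=2,3$ we recover the equations displayed there. For $p\ge4$, [1] uses different coordinates on the space of polynomials $V$.

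Part (b) shows that no further equation in these operators is common to all windows. To determine $Q$ we must move the endpoints separately. Write $Q_a=\partial Q/\partial a$, and use a prime for $\partial$ and a dot for $\partial_\tau$. For distinct endpoints $a,b$, set

$$
\lambda_a=\frac{Q_a''}{Q_a'},\qquad\mu_a=\frac{2\dot Q_a}{Q_a'},\qquad Y_{ab}=\frac{Q_{ab}'}2+\frac{4\dot Q_{ab}-(\mu_a+\mu_b)Q'_{ab}}{2(\lambda_a-\lambda_b)} .
$$

Fix $m\geq1$ and $N\geq3$. Let $\mathcal W$ be the set of times $\tau_1<\dots<\tau_m$ and endpoints $a_{i,1}\le\dots\le a_{i,2N}$, for $1\le i\le m$. Intervals may collapse or touch, so $\mathcal W$ describes all windows with at most $N$ intervals at each time.

A function on $\mathcal W$ is *admissible* if it is real-analytic near $\mathcal W$ and depends only on the times and on the sets $E_i$ up to finitely many points. The determinant $F$ is admissible. Let $|E|$ be the total length of $E$.

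**Theorem 1.3.** *Assume that the contours are nontrivial.*

*(a) For distinct endpoints $a,b,c$ of any window, wherever the denominators are nonzero,*

$$
Q_a'Q_b'\,Q_{ab}+Y_{ab}Y_{ba}=0,\tag{1.7}
$$

$$
Q_a'Q_b'Q_c'\,Q_{abc}+Y_{ab}Y_{bc}Y_{ca}+Y_{ba}Y_{cb}Y_{ac}=0.\tag{1.8}
$$

*(b) $F$ is the only admissible function whose logarithm satisfies (1.8) and which has the initial behavior*

$$
1-\int_E\rho_1+\frac12\int_{E^2}\rho_2+O(|E|^3)\qquad(|E|\to0).\tag{1.9}
$$

*(c) For every $n$, some admissible $\tilde F\ne F$ with $\tilde F=F+O(|E|^n)$ satisfies all the equations of Theorem 1.1. If $m\ge2$, some admissible $\tilde F\neq F$ with $\tilde F=F+O(|E|^2)$ satisfies those equations together with (1.7) and (1.8).*

Equations (1.7) and (1.8) do not involve $p$, $V$ or $R$. The Airy and Pearcey processes, with or without outliers and inliers, thus solve one equation and differ only in their initial data. For one time and $R=1$, another equation determines $Q$ from $\rho_1$ alone, even for a single interval (Proposition 5.1).

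Equation (1.3) was known without inliers ([5] and [3, Corollary 1.4]) and for $m=M=1$ [1]. In general, [3] proved only that a Wronskian containing its left side vanishes.

For the unperturbed Airy process, multi-time PDEs are in [6, 21] and KP equations are in [7, 14]. Quastel and Rodriguez [15] recently obtained the scalar KP-II equation for multiplicative functionals of the Airy line ensemble, with uniqueness theorems for its Cauchy problem. We therefore claim no novelty for Theorem 1.1(a) when $p=2$ and $R=1$. Bertola and Cafasso [8, 9] gave Riemann–Hilbert descriptions of multi-time determinants. In [9] they also derived a one-time Airy equation with two sets of parameters from KP. Tracy and Widom [19, 20] found closed systems with auxiliary matrix unknowns, and Rumanov [16] found potential-independent PDEs for one-matrix ensembles.

Our method treats $F$ itself as a tau function of the unreduced scalar KP hierarchy, by deforming the exponent in (1.1). This idea is in [9], and Fredholm determinants as KP tau functions go back to Pöppe and Sattinger [13]. The term $h$ is unaffected by the deformation and is covariant under the two Virasoro symmetries, so extra times cause no difficulty. Section 2 collects the tools, including an independence lemma on which the converse rests. Section 3 constructs the tau function. Sections 4 and 5 prove the theorems, and the appendix proves Corollary 1.2.

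The following questions are not settled here.

1. Do all solutions of these PDEs have a Painlevé property (Question 2 of [1])?
2. For which contours is (1.1) the kernel of a point process when $p\ge4$? Our proofs do not use positivity.

## 2 KP theory and Airy-like integrals

### 2.1 Tau functions on the big cell

Let $\xi(y,u)=\sum_{j\ge1}y_ju^j$, and give $y_j$ weight $j$. Let $S_\eta(y)$ be the Schur polynomial of the partition $\eta=(k_1,\dots,k_r\,|\,l_1,\dots,l_r)$, in Frobenius notation. We use Sato's description of tau functions in the following form ([17, Theorem 2]; see also [10]).

> A formal series $T=\sum_\eta c_\eta S_\eta(y)$ with $c_\emptyset=1$ is a KP tau function if and only if $c_\eta=\det(c_{(k_i|l_j)})$ for every $\eta$.

We also use Giambelli's identity $S_\eta=\det(S_{(k_i|l_j)})$ and the generating function for hooks [12, §I.3]:

$$
\frac{e^{\xi(y,u)-\xi(y,v)}-1}{u-v}=\sum_{k,l\ge0}\Omega_{lk}(y)\,v^lu^k,\qquad\Omega_{lk}=(-1)^lS_{(k|l)}.\tag{2.1}
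$$

For any complex matrix $A=(A_{kl})_{k,l\ge0}$, put $T_A(y)=\det(I-A\,\Omega(y))$. Since $\Omega_{lk}$ has weight $k+l+1$, this is a well-defined formal series. Its terms of weight at most $n$ are those of the determinant truncated to $k,l<n$.

**Lemma 2.1.** *The series $T_A$ are exactly the KP tau functions with constant term $1$. Each $\partial_y^\alpha\log T_A(0)$ is a polynomial in finitely many $A_{kl}$.*

*Proof.* Expand the determinant in principal minors. The Cauchy–Binet formula and Giambelli's identity give

$$
T_A=\sum_\eta\det\big((-1)^{l_j+1}A_{k_il_j}\big)\,S_\eta .
$$

Both claims follow. ∎

### 2.2 Products of Airy-like integrals

For $k\ge0$, define

$$
\psi_k^\pm(x,\tau)=\frac1{2\pi i}\int_{\Gamma^\pm}u^k\Big(e^{-V(u)+\tau u^2/2+xu}R(u)\Big)^{\pm1}du .
$$

**Lemma 2.2.** *Assume that the contours are nontrivial.*

*(a) For every nonzero polynomial $B$, the entire functions $B(\partial_x)\psi_0^\pm(x,0)$ are not identically zero and have infinitely many zeros.*

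*(b) The products $\psi_k^+\psi_l^-$, $k,l\ge0$, are linearly independent on $\mathbb R^2$.*

*Proof.* Put $\Pi(u)=\prod_\ell(u-w_\ell)$.

(a) These functions have order at most $(p+1)/p<2$. If one of them is zero or has finitely many zeros, Hadamard's factorization theorem shows that it is $e^{cx}$ times a polynomial. Then $B_1(\pm\partial_x)\psi_0^\pm(x,0)=0$ for some nonzero polynomial $B_1$.

After multiplying $B_1$ by a power of $\Pi$, we may assume that $B_2=B_1R^{\pm1}$ is a polynomial. Then $B_2(\pm\partial_x)\varphi^\pm=0$, so $\varphi^\pm$ is a nonzero finite sum $\sum_je^{c_jx}P_j(x)$ with polynomials $P_j$. But integration by parts gives

$$
V'(\pm\partial_x)\varphi^\pm=x\varphi^\pm .
$$

The right side raises the degree of each $P_j$ and the left side does not, a contradiction.

(b) For $P\in\mathbb C[u,v]$, let

$$
I[P](x,\tau)=\int_{\Gamma^+}du\int_{\Gamma^-}dv\;P\,\Phi,\qquad\Phi=\frac{e^{-V(u)}R(u)}{e^{-V(v)}R(v)}\,e^{x(u-v)+\tau(u^2-v^2)/2}.
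$$

Let $J$ be the set of $P$ such that $I[(u-v)^nP]\equiv0$ for all large $n$. We have

$$
\partial_xI[P]=I[(u-v)P],\qquad2\partial_\tau I[P]=I[(u-v)(u+v)P].
$$

Hence $J$ contains every $P$ with $I[P]\equiv0$. It is also stable under multiplication by $u-v$ and $u+v$, so it is an ideal. We must show that $J=0$.

Let $P\in J$, and expand the identity

$$
\iint\partial_u\big((u-v)^{n+1}\Pi(u)P\,\Phi\big)\,du\,dv=0 .
$$

One term is $I[(u-v)^{n+1}\Pi(u)\partial_uP]$. Since $\Pi R'/R$ is a polynomial, every other term is a multiple of $I[(u-v)^nP_1P]$ for a polynomial $P_1$ independent of $n$. These terms vanish for large $n$. Thus $\Pi(u)\partial_uP\in J$, and likewise $\Pi(v)\partial_vP\in J$.

Suppose that $J\ne0$. At a point where $\Pi(u)\Pi(v)\ne0$, choose $P\in J$ with the least order of vanishing. That order is zero, since otherwise one of the two operations would lower it. By the Nullstellensatz, $(\Pi(u)\Pi(v))^r\in J$ for some $r$. This means that

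$$
\big(\Pi(\partial_x)^r\psi_0^+\big)\big(\Pi(-\partial_x)^r\psi_0^-\big)
$$

is a polynomial in $x$ at $\tau=0$, which contradicts (a). ∎

## 3 Extended kernels, tau functions and Virasoro

For $s\in\mathbb C^{p+1}$, let $K_s$ be the kernel (1.1) with $-V(u)$ replaced by $\xi(s,u)$. Let $F_s=\det(I-K_s\chi_E)$. Define $s^0$ by $\xi(s^0,u)=-V(u)$.

For $s$ near $s^0$ the integrand decays like $e^{-c(|u|^{p+1}+|v|^{p+1})}$, and the two contours are a positive distance apart. We may therefore differentiate under the integral sign and displace the contours slightly.

Parametrize each interval of $E$ by $[0,1]$. Then $K_s\chi_E$ becomes a continuous kernel on a fixed compact set. It is entire in the endpoints and analytic in $s$, $w$ and the distinct times. By Hadamard's inequality, the Fredholm determinant is an entire function on the Banach space of continuous kernels. So $F_s$ has the same analyticity.

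Where $F\ne0$, put

$$
f_l=(I-K\chi_E)^{-1}\psi_l^-,\qquad g_k=\psi_k^+(I-\chi_EK)^{-1},\qquad A_{kl}(E)=\int_E\psi_k^+f_l .
$$

**Proposition 3.1.** *The Taylor series of $F_{s^0+y}/F$ at $y=0$ is $T_{A(E)}(y_1,\dots,y_{p+1},0,0,\dots)$.*

*Proof.* The term $h$ does not depend on $s$. By (2.1), the Taylor coefficients of $K_{s^0+y}$ of weight at most $n$ agree with those of

$$
K(z,z')+\sum_{k,l<n}\Omega_{lk}(y)\,\psi_l^-(z)\psi_k^+(z').
$$

The same is then true of the two Fredholm determinants. The displayed kernel is a finite-rank perturbation of $K$, and its determinant is $F\det(I-A\Omega)$, with both matrices truncated to $k,l<n$. Since $n$ is arbitrary, the claim follows. ∎

**Proposition 3.2.** *For $s$ near $s^0$,*

$$
\partial_{s_1}F_s=\partial F_s,\qquad\partial_{s_2}F_s=2\partial_\tau F_s,\tag{3.1}
$$

$$
\Big(\sum_{j=2}^{p+1}js_j\partial_{s_{j-1}}+\mathcal G\Big)F_s=0,\qquad\Big(\sum_{j=1}^{p+1}js_j\partial_{s_j}+\mathcal E\Big)F_s=0.\tag{3.2}
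$$

*Proof.* Adding $c$ to $s_1$ has the same effect on the kernel as adding $c$ to $x$ and $x'$. Adding $c$ to $s_2$ has the same effect as adding $2c$ to $\tau$ and $\tau'$. This gives (3.1).

Next substitute $(u,v)\mapsto(u+c,v+c)$, with $c$ small and real, and move the contours back. Define

$$
\xi(s^c,u)=\xi(s,u+c)-\xi(s,c),\qquad z_c=(x+c\tau,\tau),\qquad\omega(z)=cx+c^2\tau/2 .
$$

Displaying the dependence on $w$, we obtain

$$
K_{s,w}(z,z')=e^{\omega(z')-\omega(z)}K_{s^c,\,w-c}(z_c,z'_c).
$$

For the term $h$ this identity follows by expanding the square. Conjugation does not change the determinant. Since $ds^c_{j-1}/dc=js_j$ at $c=0$, differentiation in $c$ gives the first identity in (3.2).

Finally substitute $(u,v)\mapsto(\kappa u,\kappa v)$, with $\kappa$ real and near $1$. With $\hat s_j=\kappa^js_j$ and $\hat z=(\kappa x,\kappa^2\tau)$, we obtain

$$
K_{s,w}(z,z')=\kappa\,K_{\hat s,\,w/\kappa}(\hat z,\hat z').
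$$

Again $h$ transforms in the same way. The factor $\kappa$ is the Jacobian of $x\mapsto\kappa x$, so the determinants on $E$ and on its image agree. Differentiation at $\kappa=1$ gives the second identity. ∎

**Corollary 3.3.** *The functions $q_\alpha=\partial_s^\alpha\log F_s|_{s=s^0}$ satisfy (1.4). In particular that recursion is consistent, and*

$$
q_\alpha=\partial_y^\alpha\log T_{A(E)}(0)\qquad(\alpha\ne0).\tag{3.3}
$$

*Proof.* The first line of (1.4) follows from (3.1) and from $s_j^0=t_j$ for $3\le j<p$. The identities (3.2) also hold for $\log F_s$. Apply $\partial_s^\alpha$ to them by the Leibniz rule and set $s=s^0$. Since $(p+1)s^0_{p+1}=-1$, this gives the other two lines. Formula (3.3) is Proposition 3.1. ∎

## 4 PDEs for extended kernels

*Proof of Theorem 1.1.* Part (a) follows from (3.3) and Lemma 2.1. The displayed cases are computed in the appendix.

For (b), put

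$$
\tilde P(A)=P\big((\partial_y^\alpha\log T_A(0))_\alpha\big).
$$

This is a polynomial in the entries $A_{kl}$ with $k,l<n$, for some $n$. By Lemma 2.1, it suffices to show that $\tilde P=0$.

By Lemma 2.2(b), there are $n^2$ points $z_i=(x_i,\tau_i)$ for which the square matrix

$$
\big(\psi_k^+(z_i)\psi_l^-(z_i)\big)_{(k,l),\,i}
$$

is invertible. After a small perturbation, their times are distinct. For $E_r=\bigcup_i[x_i,x_i+r_i]\times\{\tau_i\}$ we have

$$
A_{kl}(E_r)=\sum_ir_i\,\psi_k^+(z_i)\psi_l^-(z_i)+O(|r|^2).
$$

So $r\mapsto(A_{kl}(E_r))_{k,l<n}$ is a local biholomorphism at $0\in\mathbb C^{n^2}$. By hypothesis and (3.3), $\tilde P(A(E_r))$ vanishes when all $r_i$ are small and positive. It therefore vanishes for all small complex $r$. Thus $\tilde P$ vanishes on an open set, and $\tilde P=0$. ∎

*Proof of Theorem 1.3(a).* Let $\mathcal R=(I-K\chi_E)^{-1}K$ be the resolvent kernel, and let $\mathcal R_{ab}$ be its value at a pair of endpoints. Let $\epsilon_a=1$ at right endpoints and $\epsilon_a=-1$ at left endpoints. The standard variation formulas (as in [18]) are

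$$
Q_a=-\epsilon_a\mathcal R_{aa},\qquad\frac{\partial\mathcal R_{ab}}{\partial c}=\epsilon_c\mathcal R_{ac}\mathcal R_{cb}\quad(c\ne a,b).
$$

Hence, for distinct $a,b,c$,

$$
\begin{aligned}
Q_{ab}&=-\epsilon_a\epsilon_b\,\mathcal R_{ab}\mathcal R_{ba},\\
Q_{abc}&=-\epsilon_a\epsilon_b\epsilon_c\,(\mathcal R_{ab}\mathcal R_{bc}\mathcal R_{ca}+\mathcal R_{ba}\mathcal R_{cb}\mathcal R_{ac}).
\end{aligned}\tag{4.1}
$$

On quantities evaluated at endpoints, $\partial$ and $2\partial_\tau$ act as $\partial_{s_1}$ and $\partial_{s_2}$, for the same reason as in (3.1). We have

$$
\partial_{s_1}K=\psi_0^-\otimes\psi_0^+,\qquad\partial_{s_2}K=\psi_1^-\otimes\psi_0^++\psi_0^-\otimes\psi_1^+,\qquad\partial_{s_1}\psi_k^\pm=\pm\psi_{k+1}^\pm .
$$

A variation $\delta K$ of the kernel changes $\mathcal R$ by $(I-K\chi_E)^{-1}\delta K\,(I-\chi_EK)^{-1}$. Therefore, with $a=b$ allowed,

$$
\mathcal R_{ab}'=f_0(a)g_0(b),\qquad2\dot{\mathcal R}_{ab}=f_1(a)g_0(b)+f_0(a)g_1(b).\tag{4.2}
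$$

Differentiating the definitions of $g_k$ and $f_l$ in the same way gives

$$
g_k(a)'=g_{k+1}(a)+A_{k0}\,g_0(a),\qquad f_l(a)'=-f_{l+1}(a)+A_{0l}\,f_0(a).\tag{4.3}
$$

In particular $Q_a'=-\epsilon_af_0(a)g_0(a)$. Where this is nonzero, put $\gamma_k=g_k/g_0$ and $\phi_l=f_l/f_0$. Then (4.2) and (4.3) give

$$
\mu_a=\gamma_1(a)+\phi_1(a),\qquad\lambda_a=\gamma_1(a)-\phi_1(a)+2A_{00}.\tag{4.4}
$$

Let $X_{ab}=-\epsilon_a\epsilon_b\,g_0(a)\mathcal R_{ab}f_0(b)$. Differentiating the first line of (4.1) gives

$$
Q_{ab}'=X_{ab}+X_{ba},\qquad2\dot Q_{ab}=(\gamma_1(a)+\phi_1(b))X_{ab}+(\gamma_1(b)+\phi_1(a))X_{ba}.
$$

By (4.4), $2(\gamma_1(a)+\phi_1(b))=\mu_a+\mu_b+\lambda_a-\lambda_b$. Consequently

$$
4\dot Q_{ab}=(\mu_a+\mu_b)Q'_{ab}+(\lambda_a-\lambda_b)(X_{ab}-X_{ba}),
$$

and so $X_{ab}=Y_{ab}$. Now multiply the two lines of (4.1) by $Q_a'Q_b'$ and $Q_a'Q_b'Q_c'$ respectively. The right sides become $-X_{ab}X_{ba}$ and $-X_{ab}X_{bc}X_{ca}-X_{ba}X_{cb}X_{ac}$. This proves (1.7) and (1.8). ∎

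## 5 Initial conditions

In this section the contours are nontrivial. We describe the intervals by their left endpoints $x_\nu$ and lengths $r_\nu$. The derivative in the right endpoint $b_\nu$ is then $\partial/\partial r_\nu$, and $\partial=\sum_\nu\partial/\partial x_\nu$.

At $r=0$,

$$
Q'_{b_\nu}=-\psi_0^+\psi_0^-,\qquad\lambda_{b_\nu}=\partial_x\log(\psi_0^+\psi_0^-),
$$

both evaluated at the position of the $\nu$-th interval. By Lemma 2.2(a), the first function is not identically zero. The second is not constant in $x$, because it has poles in the complex plane. Hence the denominators in (1.8) are nonzero at $r=0$ for $(x,\tau)$ in a dense open set. We call such points, with the $x_\nu$ distinct, *generic*.

### 5.1 Uniqueness

*Proof of Theorem 1.3(b).* The determinant $F$ has the stated properties, by part (a) and the Fredholm series. Let $\tilde F$ be another such function. Near $r=0$, expand

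$$
\Delta=\log\tilde F-\log F=\sum_{d\ge3}\Delta_d,
$$

where $\Delta_d$ is homogeneous of degree $d$ in $r$, with coefficients analytic in $(x,\tau)$. Since $\mathcal W$ is convex, it suffices to show that every $\Delta_d$ vanishes. Suppose not, and let $d$ be the least index for which $\Delta_d\not\equiv0$.

*Step 1: no monomial of $\Delta_d$ involves three different lengths.* Apply (1.8) to the right endpoints of three different intervals, near a generic point. It expresses their mixed third derivative as an analytic function of derivatives of order at most two in $r$. For $\log\tilde F$ and $\log F$ the latter differ by $O(|r|^{d-2})$. Hence

$$
\partial_{r_\nu}\partial_{r_{\nu'}}\partial_{r_{\nu''}}\Delta=O(|r|^{d-2}).
$$

The part of degree $d-3$ must vanish, which is the claim at generic points. By continuity it holds at all $(x,\tau)$, including those where some $x_\nu$ coincide.

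*Step 2: cutting an interval.* Choose a generic point at which $\Delta_d\neq0$. After renaming the intervals, $\Delta_d$ contains a monomial $c\,r_1^ir_2^j$ with $c\ne0$, $i\ge j\ge0$ and $i+j=d$. In particular $i\ge2$.

Suppose that $j\ge1$. Set all other lengths to zero and write $r_1=r'+r''$. As a function of $(r',r'',r_2)$, the degree $d$ part of $\Delta$ contains the monomial

$$
ic\,(r')^{i-1}r''r_2^j .
$$

By admissibility, the same value of $\Delta$ is obtained from the three intervals

$$
[x_1,x_1+r'],\qquad[x_1+r',x_1+r'+r''],\qquad[x_2,x_2+r_2],
$$

with the remaining intervals collapsed to fixed points on their right. This is where $N\ge3$ is used. The lower-degree parts of $\Delta$ vanish identically, so the degree $d$ part is now $\Delta_d$ evaluated at the limiting left endpoints. By Step 1 it has no monomial divisible by $r'r''r_2$, a contradiction.

If $j=0$, set all lengths but $r_1$ to zero and cut the first interval into three. Since $d\ge3$, the polynomial $c(r'+r''+r''')^d$ has a monomial divisible by $r'r''r'''$. This contradicts Step 1 in the same way. ∎

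### 5.2 Counterexamples

*Proof of Theorem 1.3(c).* We may assume $n\ge2$. On the line $\tau=\tau_1$, define the step function

$$
\sigma_E=n^n\sum_{c_2,\dots,c_n}\epsilon_{c_2}\cdots\epsilon_{c_n}\,\chi_{(E_1+c_2+\dots+c_n)/n},
$$

where each $c_j$ runs over the endpoints of $E_1$. For smooth $G$, integrating out $x_2,\dots,x_n$ shows that

$$
\int G\,\sigma_E\,dx=\int_{E_1^n}G^{(n-1)}\Big(\frac{x_1+\dots+x_n}n\Big)dx_1\cdots dx_n.\tag{5.1}
$$

Let $\tilde F=\det(I-K(\chi_E+\sigma_E))$. It is analytic, because the endpoints occurring in $\sigma_E$ are linear in those of $E$. By (5.1) it depends only on the times and the sets $E_i$. So it is admissible.

An increasing affine map applied to $E_1$ carries $\sigma_E$ along with it. Section 3 used $\chi_E$ only as a compactly supported step function with this property. Hence Theorem 1.1(a) holds for $\tilde F$.

The Fredholm series converges locally uniformly for complex endpoints, so it may be expanded termwise in $r$. By (5.1),

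$$
\tilde F-F=-\int_{E_1^n}(\partial_x^{n-1}\rho_1)\Big(\frac{x_1+\dots+x_n}n,\tau_1\Big)dx_1\cdots dx_n+O(|E|^{n+1}).
$$

Since $\partial_x\rho_1=\psi_0^+\psi_0^-$, Lemma 2.2 shows that the integrand is not identically zero. This proves the first claim.

For the second claim, replace $h$ by $\theta h$, where $\theta\ne1$ is a constant. The proofs of Theorems 1.1(a) and 1.3(a) are unchanged, and so is $\rho_1$. For $\tau<\tau'$, however, $\rho_2(z,z')$ changes by $(\theta-1)h(z,z')K(z',z)$. This is not identically zero, because $\partial_{s_1}K=\psi_0^-\otimes\psi_0^+\neq0$. ∎

### 5.3 One time and no rational factor

Let $m=1$ and $R=1$, which is Case 1 of [1]. Define coefficients $C_{kl}$ by

$$
\frac{V'(u)-V'(v)}{u-v}-\tau=\sum_{k+l\le p-1}C_{kl}u^kv^l .
$$

By (4.3) and (4.4), the functions $\gamma_k,\phi_l$ at an endpoint $a$ are obtained from $\gamma_0=\phi_0=1$ through

$$
\gamma_{k+1}=\Big(\partial+\frac{\mu_a+\lambda_a}2\Big)\gamma_k-A_{k0},\qquad\phi_{l+1}=\Big(-\partial+\frac{\mu_a-\lambda_a}2\Big)\phi_l+A_{0l}.\tag{5.2}
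$$

For $k,l\le p-2$, the numbers $A_{k0}$ and $A_{0l}$ are, up to sign, Schur coefficients of $T_{A(E)}$ of weight less than $p$. By (3.3) they are universal polynomials in the derivatives of $Q$ along $D_1,\dots,D_{p-1}$. Thus

$$
H_{ab}=\sum_{k,l}C_{kl}\,\phi_l(a)\big(\gamma_k(b)-\gamma_k(a)\big)
$$

is an explicit rational expression in derivatives of $Q$.

**Proposition 5.1.** *For any fixed number of intervals, including one, $Q$ satisfies*

$$
(a-b)^2Q_{ab}=Q_a'Q_b'\,H_{ab}H_{ba}\qquad(a\ne b).\tag{5.3}
$$

*It is the only solution that is analytic in $(x,\tau,t,r)$ near $r=0$ and equals $-\int_E\rho_1+O(|E|^2)$.*

*Proof.* Integrating by parts with $\partial_u+\partial_v$, as in [1], gives

$$
(x'-x)K(z,z')=\sum C_{kl}\,\psi_l^-(z)\psi_k^+(z').
$$

Multiplication by $x$ commutes with $\chi_E$. As for any integrable kernel [11], it follows that

$$
(b-a)\mathcal R_{ab}=\sum C_{kl}\,f_l(a)g_k(b).
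$$

In particular the sum vanishes for $b=a$. Hence $(b-a)\mathcal R_{ab}=f_0(a)g_0(b)H_{ab}$, and (4.1) gives (5.3).

Suppose that another solution differs from $Q$ by $\Delta$, with lowest homogeneous part $\Delta_d$, $d\ge2$. Work near a generic point. The expressions (5.2) involve at most one derivative in $r$, so they change by $O(|r|^{d-1})$. For the right endpoints of two different intervals, (5.3) therefore gives $\partial_{r_\nu}\partial_{r_{\nu'}}\Delta_d=0$.

Now let $[a,b]$ be the $\nu$-th interval, so that $-Q_a=Q_b-\partial_{x_\nu}Q$. The expressions (5.2) are unchanged when $Q_a$ is replaced by $-Q_a$. Hence $H_{ab}$ and $H_{ba}$ are linear combinations of $(x,\tau)$-derivatives of $\partial_{x_\nu}Q=O(|r|)$. Their coefficients are analytic in derivatives of $Q$ of order at most one in $r$. So $H_{ab}$ and $H_{ba}$ are $O(|r|)$, and they change by $O(|r|^d)$.

Equation (5.3) now gives $r_\nu^2\Delta_{ab}=O(|r|^{d+1})$. Since $\Delta_{ab}=-\partial_{r_\nu}^2\Delta_d+O(|r|^{d-1})$, we get $\partial_{r_\nu}^2\Delta_d=0$. All second derivatives of $\Delta_d$ in $r$ vanish, so $\Delta_d=0$, a contradiction. ∎

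## Appendix: the explicit equations

We write $q_{13}$ for $q_{e_1+e_3}$, and similarly for other indices. The first two KP relations are [1, Lemma A.1]

$$
\begin{aligned}
\mathbb Y_3&:\quad q_{1111}+6q_{11}^2+3q_{22}-4q_{13}=0,\\
\mathbb Y_4&:\quad q_{1112}+6q_{11}q_{12}+2q_{23}-3q_{14}=0 .
\end{aligned}
$$

We use the commutation rules

$$
\partial\mathcal E=(\mathcal E+1)\partial,\qquad\partial\mathcal G=\mathcal G\partial,\qquad\partial_\tau\mathcal G=\mathcal G\partial_\tau+\partial .
$$

For $p=2$, the recursion (1.4) gives $q_{22}=\mathcal G^2Q+2\partial Q$ and $q_{13}=(\mathcal E+1)\partial Q$. Then $\mathbb Y_3$ is (1.2).

For $p\ge3$, it gives

$$
q_{22}=4\partial_\tau^2Q,\qquad q_{13}=\partial D_3Q,\qquad q_{23}=2\partial_\tau D_3Q,\qquad q_{14}=\partial D_4Q .
$$

Then $\mathbb Y_3$ and $\mathbb Y_4$ are (1.5) and (1.6).

*Proof of Corollary 1.2.* For $p=3$ we have $D_3=\mathcal G$ and $D_4=\mathcal E$. Apply $2\partial_\tau$ to (1.5), apply $\partial$ to (1.6), and subtract. The fifth-order terms cancel, leaving

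$$
24\partial_\tau^3Q+12\{\partial\partial_\tau Q,\partial^2Q\}-12\,\partial\partial_\tau\mathcal GQ+3\,\partial^2\mathcal EQ=0 .
$$

The commutation rules give $\partial\partial_\tau\mathcal G=\mathcal G\partial\partial_\tau+\partial^2$ and $\partial^2\mathcal E=(\mathcal E+2)\partial^2$. Substituting these and dividing by $3$ yields (1.3). ∎

## References

1. M. Adler, M. Cafasso, P. van Moerbeke, *Nonlinear PDEs for gap probabilities in random matrices and KP theory*, arXiv:1104.4268.
2. M. Adler, J. Delépine, P. van Moerbeke, *Dyson's nonintersecting Brownian motions with a few outliers*, Comm. Pure Appl. Math. 62 (2009), 334–395.
3. M. Adler, J. Delépine, P. van Moerbeke, P. Vanhaecke, *A PDE for non-intersecting Brownian motions and applications*, arXiv:0911.0152.
4. M. Adler, P. L. Ferrari, P. van Moerbeke, *Airy processes with wanderers and new universality classes*, arXiv:0811.1863.
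5. M. Adler, N. Orantin, P. van Moerbeke, *Universality for the Pearcey process*, Physica D 239 (2010), 924–941.
6. M. Adler, P. van Moerbeke, *PDEs for the joint distributions of the Dyson, Airy and sine processes*, Ann. Probab. 33 (2005), 1326–1361.
7. J. Baik, A. Prokhorov, G. L. F. Silva, *Differential equations for the KPZ and periodic KPZ fixed points*, arXiv:2208.11638.
8. M. Bertola, M. Cafasso, *Riemann–Hilbert approach to multi-time processes: the Airy and the Pearcey case*, arXiv:1104.4940.
9. M. Bertola, M. Cafasso, *Darboux transformations and random point processes*, arXiv:1401.4752.
10. V. Enolski, J. Harnad, *Schur function expansions of KP tau functions associated to algebraic curves*, arXiv:1012.3152.
11. A. R. Its, A. G. Izergin, V. E. Korepin, N. A. Slavnov, *Differential equations for quantum correlation functions*, Int. J. Mod. Phys. B 4 (1990).
12. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
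13. C. Pöppe, D. H. Sattinger, *Fredholm determinants and the τ function for the Kadomtsev–Petviashvili hierarchy*, Publ. RIMS 24 (1988).
14. J. Quastel, D. Remenik, *KP governs random growth off a 1-dimensional substrate*, Forum Math. Pi 10 (2022).
15. J. Quastel, C. A. Rodriguez, *Airy path integral representation for the Kadomtsev–Petviashvili equation*, arXiv:2611.31500.
16. I. Rumanov, *Universal structure and universal equations (PDE) for unitary ensembles*, J. Math. Phys. 51 (2010).
17. Y. Shigyo, *Giambelli type formulae in the BKP hierarchy*, arXiv:1503.07977.
18. C. A. Tracy, H. Widom, *Fredholm determinants, differential equations and matrix models*, Comm. Math. Phys. 163 (1994).
19. C. A. Tracy, H. Widom, *Differential equations for Dyson processes*, Comm. Math. Phys. 252 (2004).
20. C. A. Tracy, H. Widom, *The Pearcey process*, Comm. Math. Phys. 263 (2006), 381–400.
21. D. Wang, *A PDE for the multi-time joint probability of the Airy process*, arXiv:0711.3797.
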